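\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\title[Quantization of the horospherical covering]
{Quantization of the horospherical covering\\ of a twisted cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ab}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lv}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\vv}{\mathfrak v}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\mathbf e}
\newcommand{\Ru}[1]{#1_{\mathrm{u}}}
\newcommand{\itimes}[1]{*_{#1}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\supp}{supp}

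\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
Let a connected reductive group $G$ act on a smooth variety $X$. By
theorems of Vinberg, Timashev and Zhgoon, the cotangent bundle of a
variety $Y$ of horospheres is an equivariant symplectic rational Galois
covering of $T^*X$. We quantize this covering: the skew field of
differential operators on $X$ is the fixed field of the little Weyl group
in a skew field of differential operators on $Y$. Both the classical and
the quantum statement are proved for arbitrary equivariant twists,
including those of Whittaker type. The two Galois groups coincide and are
generated by explicit reflections.
\end{abstract}

\maketitle

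\section*{Introduction}

Functions on a cotangent bundle are symbols of differential operators.
When two cotangent bundles are related by a symplectic map, one may
therefore ask whether the operators themselves are related. We answer
this question for the map underlying the horospherical transform of
integral geometry. Throughout, $X$ is a smooth irreducible variety with an
action of a connected reductive group $G$, over an algebraically closed
field of characteristic zero.

F.~Knop attached to $X$ a finite group $W_X$, the little Weyl group, by
means of the moment map of $T^*X$ \cite{W_X}, \cite{inv.mot}. For
quasiaffine $X$, E.~B.~Vinberg \cite{Vin} found an equivariant symplectic
rational covering $T^*Y\dashrightarrow T^*X$ with Galois group $W_X$,
where $Y$ is the variety of generic horospheres. D.~A.~Timashev
\cite[Thm.~4]{Tim} went beyond the quasiaffine case by using degenerate
horospheres. His construction applies when a certain product of subgroups
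is a group (see \ref{family}). This covers flag varieties but, as noted in
\cite{Zh}, not all horospherical varieties. V.~S.~Zhgoon \cite{Zh} obtained
the covering for every~$X$.

Parts of a quantum picture are also known. I.~M.~Gelfand and
A.~A.~Kirillov \cite{GK} showed that the enveloping skew field of a
semisimple Lie algebra becomes a Weyl skew field after a finite extension
of its centre; this concerns invariant operators on $X=G$. For general
$X$, Knop \cite{HC} realized the $W_X$-invariant polynomials as invariant
operators. V.~Ginzburg and D.~Kazhdan \cite{GiKa} expressed the
differential operators on the basic affine space through their Whittaker
twist.

Our aim is to quantize the whole covering, for every $X$ and every
equivariant twist. A twist gives a family of skew fields $K_c(X)$
depending on a scalar $c$. Here $K_0(X)$ is the function field of a twisted
cotangent bundle, and $K_1(X)$ consists of fractions of twisted differential
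operators. We construct equivariant isomorphisms
\begin{equation*}
K_c(X)\simeq K_c(Y,\LL_\delta)^W,
\end{equation*}
compatible with moment maps and depending algebraically on $c$
(Theorem~\ref{main}). The operators on $Y$ act in an explicit line bundle
$\LL_\delta$, and $W$ is a finite reflection group independent of $c$. For
the trivial twist and $c=0$ this is the theorem of Vinberg, Timashev and
Zhgoon, and $c=1$ is its quantization. For other twists $W$ can be larger
than~$W_X$. Like its predecessors, the result is birational.

The proof does not use the classical theorem. We bring the Casimir
operator to a Birkhoff normal form, by a recursion of the kind familiar
from Harish-Chandra's series for spherical functions and from
\cite{ABRR}. Then we show that this formal change of variables is rational.

The paper is organized as follows. Section~\ref{twists} introduces twists
and recalls the classical covering. The normal form is constructed in
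Section~\ref{normal}. In Section~\ref{galois} we show that it defines a
Galois extension, and in Section~\ref{weyl} we compute the Galois group.
In Section~\ref{horo} we pass to horospheres and prove the main theorem.

\section*{Notation and conventions}

The base field is $k$. Lie algebras are denoted by Gothic letters, $\Ru H$
is the unipotent radical of $H$, and $G\itimes HZ$ is the homogeneous
bundle with fibre $Z$. We fix a Borel subgroup $B$ and a maximal torus
$T\subset B$. We identify $\g^*$ with $\g$ by an invariant inner product
which is rational and positive definite on the characters of $T$, and put
$|\lambda|^2=(\lambda,\lambda)$. Root vectors satisfy
$(e_\alpha,e_{-\alpha})=1$.

The $k[\hbar]$-algebra $U_\hbar\g$ is generated by $\g$ with relations
$\xi\eta-\eta\xi=\hbar[\xi,\eta]$. Its Casimir element is
$\Omega=\sum\xi_i\xi^i$, where $\xi_i$ and $\xi^i$ are dual bases. The skew
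field of fractions of an Ore domain is denoted by $\Frac$. For subspaces
$V,V'$ of an algebra, $VV'$ is the span of the products.

\section{Twists and quantization}\label{twists}

\subsection{}

We use the language of Picard algebroids \cite[\S2]{BB}.

\begin{definition}
A \emph{twist} on $X$ is a $G$-equivariant extension of Lie algebroids
$0\to\OO_X\to\T\to TX\to0$ with $1\in\OO_X$ central, together with an
equivariant linear map $m:\g\to\Gamma(X,\T)$ such that $[m(\xi),\cdot]$ is
the action of $\xi$ on $\T$. The \emph{trivial twist} is $\OO_X\oplus TX$,
with $m$ given by the action on functions.
\end{definition}

Let $\D$ be the sheaf of $k[\hbar]$-algebras generated by $\OO_X$ and the
$\OO_X$-module $\T\supset\OO_X$, with relations $tt'-t't=\hbar[t,t']$. It
is filtered by order, and the associated graded algebra is that of functions
on $T^*X$ with $\hbar$ adjoined. The map $m$ extends to $U_\hbar\g$; we call
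it the moment map. Put $\{a,b\}=\hbar^{-1}(ab-ba)$.

For $c\in k$ let $\D_c=\D/(\hbar-c)$, and let $K_c(X)$ be the skew field of
fractions of its sections over an affine open set. Thus $\D_0$ is the
Poisson algebra of functions on a twisted cotangent bundle, and $\D_1$ is a
sheaf of twisted differential operators.

\begin{example}\label{homog}
An $H$-invariant $\chi\in\h^*$ defines a twist on $G/H$, with fibre
$(\g\oplus k)/\{(\xi,-\chi(\xi))\mid\xi\in\h\}$ at the base point. The
twisted cotangent bundle is $G\itimes H(\chi+\h^\perp)$.
\end{example}

Let $\LL,\LL'$ be $G$-line bundles with local frames $\sigma,\sigma'$. The
frames identify $\LL\otimes\D\otimes\LL'^{-1}$ with $\D$, and then $\g$
acts by
\begin{equation}\label{action}
\hbar\,\xi\cdot r=m_\sigma(\xi)r-r\,m_{\sigma'}(\xi),\qquad
m_\sigma(\xi)=m(\xi)+\hbar\,\xi\sigma/\sigma .
\end{equation}
For $\LL=\LL'$ we get a sheaf of algebras with moment map $m_\sigma$, and
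skew fields $K_c(X,\LL)$. Note that $K_0(X,\LL)=K_0(X)$.

\subsection{}

Horospheres are the orbits of maximal unipotent subgroups of $G$. Let $Y$ be
a $G$-variety of horospheres with $\dim Y=\dim X$, and let
$I\subset X\times Y$ be the incidence variety. Its \emph{skew conormal
bundle} $SN^*I\subset T^*X\times T^*Y$ consists of the pairs of covectors,
over smooth points of $I$, whose difference vanishes on $TI$.

\begin{theorem}[\cite{Vin}, \cite{Tim}, \cite{Zh}]\label{classical}
For a suitable $Y$, the variety $SN^*I$ is birationally the graph of an
equivariant symplectic rational Galois covering
$T^*Y\dashrightarrow T^*X$ with group $W_X$.
\end{theorem}

A homogeneous symplectic map can be quantized locally by formal
microdifferential operators. The difficulty in our problem is to stay
within fractions of differential operators.

\section{Normal form of the Casimir operator}\label{normal}

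\subsection{}

We need the local structure theorem in Knop's form
\cite[2.3, 2.4]{inv.mot}; see also \cite[\S1]{Zh} and \cite[Thm.~2]{Tim}.
After replacing $X$ by a $G$-stable open subset, there are a $G$-line bundle
$\LL$ and a $B$-eigensection $\sigma$, of weight $\mu$, with the following
properties. Let $P$ be the stabilizer of $k\sigma$, with Levi subgroup
$L\supseteq T$ and opposite parabolic $P^-$. Put
\begin{equation*}
X_0=\{\sigma\ne0\},\qquad
Z=\{x\in X_0\mid(\xi\sigma)(x)=0,\ \forall\xi\in\Ru\p^-\}.
\end{equation*}
Then $X_0\simeq\Ru P\times Z$, the group $L$ acts on $Z$ through a torus
$A=L/L_0$, and $Z\simeq A\times C$ with $C$ affine. (To achieve the last
property, multiply $\sigma$ by a $B$-eigensection of an ample bundle which
vanishes outside a small enough $B$-stable open set.) We have
$(\mu,\alpha)>0$ for all roots $\alpha$ of $\Ru\p$.

Let $\Xi$ be the character lattice of $A$. We identify $\ab\simeq\ab^*$
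with the orthocomplement of $\lv_0$ in $\lv$, and write $\bar\mu$ for the
projection of $\mu$ to $\ab^*$. Put $M=Z_G(\ab)$ and $W(\ab)=N_G(\ab)/M$.

Fix a twist. Over $X_0$, the bundle $\T$ is the direct sum of the subbundle
spanned by $m(\Ru\p)$ and the preimage of the tangent bundle along $Z$.
The $\Ru P$-invariant sections of the second summand form a Picard algebroid
$\T_Z$ on $Z$. They commute with $m(\Ru\p)$ and with $k[\Ru P]$.
Restricting $m(\lv)$ to $Z$ gives a moment map $m_Z$ for the $L$-action on
$\T_Z$.

The reductive group $L_0$ acts trivially on $\OO_Z$ and $TZ$, hence on
$\T_Z$. So $m_Z|_{\lv_0}$ is a constant character $\chi$. Splitting off the
factor $A$ in the same way, we obtain
\begin{equation*}
R:=\D(X_0)=\D(\Ru P)\otimes R_Z,\qquad R_Z=\D(A)\otimes\D(C).
\end{equation*}
The tensor products are over $k[\hbar]$, and only $\D(C)$ is twisted.

The action of $A$ on the factor $R_Z$ commutes with $P$ and grades $R$ by
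$\Xi$. The word \emph{weight} refers to this grading unless $T$ is
mentioned. We write $r^\nu$ for the components of $r$, and $\supp r$ for the
set of its weights. The subalgebra $\Lambda=k[\hbar][\ab^*]\subset\D(A)$
consists of polynomials in $\hbar$ and $\lambda\in\ab^*$, and
\begin{equation}\label{shift}
f(\lambda)\,r^\nu=r^\nu f(\lambda+\hbar\nu),\qquad f\in\Lambda .
\end{equation}

\subsection{}\label{models}

Let $P'$ be any parabolic with Levi subgroup $L$, and $N'$ the unipotent
radical of its opposite. We equip
\begin{equation*}
G\itimes{P'}Z\simeq G/\Ru{P'}L_0\times C
\end{equation*}
with the product of the twist defined by $\chi$ (Example~\ref{homog}) and
the twist on $C$. The sections of $\D$ over the big cell $N'\times Z$ form
the algebra $\D(N')\otimes R_Z$. The moment map takes values in
$\D(N')\otimes\Lambda$. Along $Z$ it equals $m_Z$ on $\lv$ and vanishes on
$\Ru{\p'}$. The elements of $\Lambda$ are $G$-invariant global sections.

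For a character $\eta$ of $L$, let $\LL_\eta$ be the $G$-line bundle,
pulled back from $G/P'$, which has an $N'$-invariant frame of $L$-weight
$\eta$ on the big cell of $G/P'$. We always use this frame.

For $P'=P^-$ we get the \emph{horospherical contraction} $X_\infty$ of $X$.
Its big cell is $X_0$, with the same algebra $R$. Let
$m_n,m^\infty_n:U_\hbar\g\to R$ be the moment maps of $(X,\LL^n)$ and
$(X_\infty,\LL_{n\mu})$, the first one in the frame $\sigma^n$. We omit the
index $n=0$.

\begin{lemma}\label{weights}
The weight zero component of $m_n|_\g$ is $m_n^\infty|_\g$. The components
$m^\nu$, $\nu\ne0$, of $m_n|_\g$ do not depend on $n$ and vanish on $\p$.
If such a component is nonzero, then $-\nu$ is a root of $\Ru\p$ or a sum of
two such roots.
\end{lemma}

\begin{proof}
All these maps are $P$-equivariant, so they are determined by their values
along $Z$. There $\xi\sigma/\sigma=(\mu,\xi)$ by the definition of $Z$, and
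the same holds on $X_\infty$. Hence we may take $n=0$. The maps $m$ and
$m^\infty$ agree on $\p$. For a root $\alpha$ of $\Ru\p$ we have
$m^\infty(e_{-\alpha})|_Z=0$ and
\begin{equation}\label{along}
m(e_{-\alpha})|_Z=t_\alpha+\sum_\beta f_{\alpha\beta}\,m(e_\beta),
\qquad t_\alpha\in\T_Z,\quad f_{\alpha\beta}\in k[Z],
\end{equation}
where $\beta$ runs over the roots of $\Ru\p$. By $T$-equivariance,
$t_\alpha$ has weight $-\alpha$ and $f_{\alpha\beta}$ has weight
$-\alpha-\beta$.
\end{proof}

\begin{definition}
Let $\Cc\subset\Xi_{\mathbb R}$ be the convex cone generated by those
$\nu\ne0$ for which $m^\nu\ne0$. Put
$\V=\{v\in\Xi_{\mathbb R}\mid(v,\nu)\le0,\ \forall\nu\in\Cc\}$.
\end{definition}

The \emph{degree} $-(\nu,\mu)$ is positive on $\Cc\setminus0$. Since
$\Omega-2\sum e_{-\alpha}e_\alpha\in U_\hbar\lv$, with the sum over the roots
of $\Ru\p$, we have
\begin{equation}\label{Omega.nu}
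m(\Omega)^\nu=2\sum_\alpha m^\nu(e_{-\alpha})\,m(e_\alpha),\qquad\nu\ne0.
\end{equation}

Let $z$ be central in $U_\hbar\g$. The invariant operator $m^\infty_n(z)$ is
determined by its value along $Z$, where $m_n^\infty(\Ru\p^-)$ vanishes.
Thus it is the Harish-Chandra polynomial of $z$ evaluated at
$\lambda+\chi+\hbar(n\mu+\rho)$, with $\rho$ the half-sum of positive roots.
We absorb the projection of $\hbar\rho$ to $\ab^*$ into the coordinate
$\lambda$; this does not affect (\ref{shift}). The point of evaluation
becomes
\begin{equation}\label{HC}
\lambda+n\hbar\bar\mu+\chi_n(\hbar),\qquad\chi_n(\hbar)\perp\ab^* .
\end{equation}
In particular,
\begin{equation*}
q_n:=m_n^\infty(\Omega)=|\lambda+n\hbar\bar\mu|^2+b_n,\qquad
b_n\in k[\hbar],\quad b_n\equiv b_0\pmod\hbar .
\end{equation*}

\subsection{}

Let $S\subset\Lambda$ be the set of nonzero polynomials whose leading form
in $\lambda$ does not involve $\hbar$. It is an Ore set by (\ref{shift}),
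and its elements remain nonzero at every value of $\hbar$. Let $\widehat R$
be the algebra of series $\sum r^\nu$, $r^\nu\in(RS^{-1})^\nu$, having
finitely many terms of degree below any given bound. Call a series
\emph{small} if its weights lie in $\Cc\setminus0$. By (\ref{shift}),
\begin{equation}\label{bracket}
\{q_n,r^\nu\}=r^\nu\bigl(2(\lambda+n\hbar\bar\mu,\nu)+\hbar|\nu|^2\bigr),
\end{equation}
and the last factor belongs to $S$ if $\nu\ne0$.

\begin{proposition}\label{birkhoff}
There are an automorphism
$\kappa=\cdots\exp\{h_2,\cdot\}\exp\{h_1,\cdot\}$ of $\widehat R$, with
$h_i$ small of increasing degrees, and series $\tau_n$ ($n\ge0$) with
$\tau_n-1$ small and $\tau_0=1$, such that
\begin{equation}\label{intertw}
\tau_n\,\kappa(m_n(u))=m_n^\infty(u)\,\tau_n,\qquad u\in U_\hbar\g .
\end{equation}
\end{proposition}

\begin{proof}
The element $m(\Omega)-q_0$ is small. Let $\omega$ be its part of lowest
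degree. By (\ref{bracket}) there is a unique small $h_1$ with
$\{q_0,h_1\}=\omega$. The automorphism $\exp\{h_1,\cdot\}$ removes $\omega$
and otherwise changes only terms of higher degree. Iterating, we get
$\kappa(m(\Omega))=q_0$.

Since $m_n\equiv m\pmod\hbar$, we have
$\kappa(m_n(\Omega))=q_n+\hbar\omega_n$ with $\omega_n$ small. The equation
\begin{equation}\label{tau}
\{q_n,\tau_n\}=\tau_n\omega_n
\end{equation}
is solved degree by degree using (\ref{bracket}). It gives (\ref{intertw})
for $u=\Omega$. For $\xi\in\g$ it follows that
$\tau_n\kappa(m_n(\xi))\tau_n^{-1}$ commutes with $q_n$. So this series
equals its weight zero component, which is $m_n^\infty(\xi)$ by
Lemma~\ref{weights}.
\end{proof}

The subspaces $R[n]=\sigma^{-n}\Gamma(X,\LL^n\otimes\D)$ contain $1$,
increase with $n$, and exhaust $R$.

\begin{proposition}\label{finite}
For $r\in R[n]$ the series $\tau_n\kappa(r)$ is a finite sum. The map
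$r\mapsto\tau_n\kappa(r)$ is a $G$-equivariant map
\begin{equation*}
\Gamma(X,\LL^n\otimes\D)\longrightarrow
\Gamma(X_\infty,\LL_{n\mu}\otimes\D)S^{-1}.
\end{equation*}
\end{proposition}

\begin{proof}
The section $r$ lies in a finite-dimensional $G$-module $V$. The algebra
$(\operatorname{End}V\otimes U\g)^G$ is a finite module over the centre of
$U\g$ \cite{Ko}. It contains the left multiplication by $\Omega$ on the
bimodule $V\otimes U\g$. Working over $k(\hbar)$, we obtain a relation
\begin{equation*}
\sum_{i=0}^dm_n(\Omega)^i\,r\,m(z_i)=0,\qquad
z_i\text{ central},\quad z_d=1 .
\end{equation*}
By (\ref{intertw}), the series $D=\tau_n\kappa(r)$ satisfies
$\sum q_n^iD\,m^\infty(z_i)=0$. Hence for each $\nu\in\supp D$ the element
$q_n(\lambda+\hbar\nu)$ is a root of one and the same monic polynomial of
degree $d$ over $k(\hbar)[\ab^*]$. Different $\nu$ give different roots, so
$\supp D$ is finite.

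Our map is $\g$-equivariant by (\ref{action}) and (\ref{intertw}). After
clearing a denominator from $S$, its restriction to $V$ is a $\g$-invariant
section, over the big cell, of a $G$-vector bundle on $X_\infty$. Such a
rational section is $G$-invariant. It is regular because the translates of
the big cell cover $X_\infty$.
\end{proof}

In particular $\tau_n=\tau_n\kappa(1)$ is a finite sum, and every $\kappa(r)$
is a quotient of finite sums.

\begin{example}
Let $G=SL_2$ act on $\mathbb P^1\times\mathbb P^1$, with the trivial twist
and $\hbar=0$. Write points as $(u+a,u-a)$, and let $p,\lambda$ be the
symbols of $\partial_u,a\partial_a$. Then $m(\Omega)$ is proportional to
$\lambda^2-a^2p^2$. With $s=a^2p^2/4\lambda^2$ one finds
\begin{equation*}
\kappa(p)=p,\qquad\kappa(a)=\frac a{1-s},\qquad
\kappa(\lambda)=\lambda\,\frac{1+s}{1-s}.
\end{equation*}
These functions are invariant under the involution
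$(\lambda,a)\mapsto(-\lambda,-a/s)$.
\end{example}

\section{The Galois extension}\label{galois}

In this section and the next one we specialize to $\hbar=c$, keeping the
names of all elements. Put $R_c=\D_c(X_0)$, $E=\Frac R_c=K_c(X_\infty)$ and
$F=k(\ab^*)\subset E$.

Choose a total order on the group $\Xi$ refining the degree. Both $E$ and
the specialization of $\widehat R$ lie in the skew field $\widehat E$ of
Malcev--Neumann series with coefficients in $\Frac(R_c^0)$. So $\kappa$
induces an embedding $K_c(X)\to\widehat E$. By Proposition~\ref{finite} its
image $K$ lies in $E$. The embedding preserves brackets and moment maps. It
is $G$-equivariant, because $K_c(X)$ is generated by quotients of sections
of the sheaves $\LL^n\otimes\D$.

Let $\Gamma_n\subset E$ be the specialization of $\tau_n\kappa(R[n])$.

\begin{theorem}\label{ext}
The extension $F/(F\cap K)$ is Galois, with group $W\subseteq W(\ab)$.
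Multiplication identifies $K\otimes_{F\cap K}F$ with $E$. The action of $W$
on the second factor is an action by automorphisms of $E$. It preserves the
bracket and commutes with $G$, and $E^W=K$. For every $D\in\Gamma_n$ the
set $n\bar\mu+\supp D$ is $W$-stable.
\end{theorem}

\begin{proof}
Put $K^{(n)}=\tau_nK\tau_n^{-1}$ and $H_n=\tau_nK=K^{(n)}\tau_n$, so that
$\Gamma_n\subset H_n$. By (\ref{intertw}), the field $F_n=F\cap K^{(n)}$
contains $m_n^\infty(z)$ for all central $z$. By (\ref{HC}), these elements
generate the field of invariants of the stabilizer of $\chi_n(c)+\ab^*$ in
the Weyl group of $G$. Hence $F/F_n$ is Galois of some finite degree $d_n$.
For $n=0$ the stabilizer acts on $\lambda$ linearly, through $W(\ab)$.

\begin{claim}\label{disjoint}
The left dimension of $K^{(n)}F$ and the right dimension of $FK^{(n)}$ over
$K^{(n)}$ are both equal to $d_n$.
\end{claim}

Suppose that $\sum a_if_i=0$, where $a_i\in K^{(n)}$, $a_1=1$, the $f_i\in F$
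are linearly independent over $F_n$, and the relation is as short as
possible. If $b\in K^{(n)}$ commutes with $F$, then
$\sum(ba_i-a_ib)f_i=0$ is shorter, so $b$ commutes with all $a_i$.

If $c\ne0$, take $b=q_n$. Applying (\ref{bracket}) in $\widehat E$ shows
that the $a_i$ have weight zero, so they commute with $F$. Taking $b=a_j$
then shows that they commute with each other. Thus for any $c$ the $a_i$ and
$F$ lie in a commutative field. Its subfields $F_n(a_1,a_2,\dots)$ and $F$
intersect in $F_n$. They are linearly disjoint since $F/F_n$ is Galois, a
contradiction. The argument on the right is symmetric.

\begin{claim}\label{components}
The components of any $D\in\Gamma_n$ lie in $\Gamma_nF\cap F\Gamma_n$.
\end{claim}

By (\ref{action}), the operator
$r\mapsto\hbar^{-1}(m_n(\Omega)r-r\,m(\Omega))$ preserves $R[n]$. Hence the
specialization $\nabla$ of $x\mapsto\hbar^{-1}(q_nx-xq_0)$ preserves
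$\Gamma_n$. It is $F$-linear on both sides, and
\begin{equation*}
\nabla x^\nu=x^\nu\ell_\nu,\qquad
\ell_\nu=2(\lambda,\nu+n\bar\mu)+c\,|\nu+n\bar\mu|^2+\mathrm{const},
\end{equation*}
with a constant independent of $\nu$. The linear parts of the $\ell_\nu$ are
distinct, so Lagrange interpolation, on either side, proves the claim.

\begin{claim}\label{generate}
$KF=K^{(n)}F=E$.
\end{claim}

Claim~\ref{components} gives $FD\subset H_nF$ and $DF\subset FH_n$ for
$D\in\Gamma_n$. For $D=\tau_n$ we get $K^{(n)}F\tau_n\subseteq\tau_nKF$ and
$\tau_nFK\subseteq FK^{(n)}\tau_n$. By Claim~\ref{disjoint} these inclusions
give $d_n\le d_0$ and $d_0\le d_n$. Comparing dimensions again, we have
$K^{(n)}FD=\tau_nKF$ for every nonzero $D\in\Gamma_n$. Therefore
\begin{equation*}
KF\cdot\tau_n^{-1}D=\tau_n^{-1}K^{(n)}FD=KF .
\end{equation*}
The elements $\tau_n^{-1}D$ exhaust $\kappa(R_c)$. So $KF$ is a ring, and it
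is a skew field because it is finite-dimensional over $K$.

By Claim~\ref{components}, $KF$ contains all $\tau_n^{-1}D^\nu$. If
$r\in R[n]$ is homogeneous, then $r$ is a component of $\tau_n\kappa(r)$, so
$\tau_n^{-1}r\in KF$. Taking $r=1$ gives $\tau_n\in KF$. Hence
$R_c\subset KF$, which proves the claim.

\smallskip
For $w\in W$ define $\hat w:E\to E$ by $\hat w(af)=a\cdot wf$ for $a\in K$,
$f\in F$. Put $\hat w_n(x)=\tau_n\hat w(\tau_n^{-1}x)$. This map is left
$K^{(n)}$-linear, fixes $\Gamma_n$, and commutes with $\nabla$ on
$\Gamma_nF$. So it takes a nonzero component $D^\nu$ of $D\in\Gamma_n$ to an
eigenvector with eigenvalue $w\ell_\nu$. As $\hat w_n(D)=D$, this means
\begin{equation*}
\hat w_n(D^\nu)=D^{\nu'},\qquad\nu'+n\bar\mu=w(\nu+n\bar\mu).
\end{equation*}
This is the assertion on supports. Together with (\ref{shift}) it yields
\begin{equation*}
\hat w_n(fD)=f^*D,\qquad
f^*(\lambda)=f\bigl(w^{-1}(\lambda+cn\bar\mu)-cn\bar\mu\bigr).
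\end{equation*}
Since $E=K^{(n)}F$, for each $x\in E$ there is $x^*\in E$ such that
$\hat w_n(xD)=x^*D$ for all $D\in\Gamma_n$. For $y=\tau_n^{-1}x\tau_n$ we get
\begin{equation*}
\hat w(y\cdot\tau_n^{-1}D)=\tau_n^{-1}x^*D=\hat w(y)\cdot\tau_n^{-1}D .
\end{equation*}
Thus $\hat w$ is right $K$-linear. It is right $F$-semilinear by definition,
hence multiplicative. For $c=0$ it preserves the bracket, because a Poisson
bracket extends uniquely to a finite extension. It commutes with $G$, since
$G$ preserves $K$ and fixes $F$.
\end{proof}

For the trivial twist and $c=0$ we have $W=W_X$. Indeed, $F$ is algebraically
closed in $E$. So $F^W$ is the algebraic closure of the field generated by
$m(k[\g^*]^G)$ in $k(T^*X)$, and this is how $W_X$ is defined in
\cite[\S6]{W_X}.

\section{The Weyl group of a twist}\label{weyl}

So far $W$ might depend on $c$. We now read it off from the cone $\Cc$,
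which does not.

\begin{theorem}\label{chamber}
The group $W$ is generated by the orthogonal reflections in the walls of
$\V$, and $\V$ is a fundamental chamber. In particular, $W$ is independent
of~$c$.
\end{theorem}

That $W_X$ is a reflection group is due to Knop \cite{W_X},
\cite{inv.mot}; see Brion \cite{Br} for the valuation cones of spherical
varieties. Our supports play the role of Knop's closures of flats, and
degeneration along a wall is a standard device in that theory. Twisted little
Weyl groups of spherical spaces, at $c=0$, also appear in~\cite{Shi}.

\begin{proof}
Choose $\nu\in\Xi$ with trivial stabilizer in $W(\ab)$, and a function
$r\in k[A]$ of weight $\nu$, $r\ne0$. For large $n$ we have $r\in R[n]$, and
$\theta=\nu+n\bar\mu$ has trivial stabilizer as well. Theorem~\ref{ext},
applied to $\tau_n\kappa(r)$, gives $w\theta-\theta\in\Cc\setminus0$ for
$1\ne w\in W$. So $(v,w\theta)<(v,\theta)$ for every interior point $v$ of
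$\V$. Such a point is therefore the unique maximum of $(\cdot,\theta)$ on its
$W$-orbit, and the cones $w\V$ have disjoint interiors.

It remains to show that $W$ contains the reflection $s_\gamma$ for every
extremal ray $\mathbb R_+\gamma$ of $\Cc$. Indeed, on any orbit of the group
generated by these reflections, a maximum of $(\cdot,\mu)$ lies in $\V$. So
the translates of $\V$ by this subgroup cover $\Xi_{\mathbb R}$, and the
subgroup equals~$W$.

Let $\gamma$ be the longest weight on the ray with $m^\gamma\ne0$. Let a
tilde denote the deletion of all terms whose weights are not in
$\mathbb R_{\ge0}\gamma$. On series with weights in $\Cc$ this operation
preserves products and brackets. Applying it to the $h_i$, we get an
automorphism $\tilde\kappa$ with $\tilde\kappa(\tilde m(\Omega))=q_0$. Put
\begin{equation*}
y=(\lambda,\gamma),\qquad
\Theta=y^2+|\gamma|^2\bigl(\tilde m(\Omega)-q_0\bigr).
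\end{equation*}
The forms $(\lambda,u)$ with $u\perp\gamma$ are fixed by $\tilde\kappa$, and
$q_0-y^2/|\gamma|^2$ is a polynomial in them. Hence
$\tilde\kappa(\Theta)=y^2$.

\begin{claim}
If $s_\gamma\notin W$, then $\Theta$ is a square in $\Frac R_c$.
\end{claim}

Take $v$ in the relative interior of the wall $\V\cap\gamma^\perp$. For
$a\in R_c$ let $a'$ be the sum of the components on which $(v,\nu)$ is
maximal. The corresponding part of $\kappa(a)$ is $\tilde\kappa(a')$.

A nonzero $f\in F^W$ satisfies $\kappa(a)f=\kappa(b)$ for some nonzero
$a,b\in R_c$, whence $\tilde\kappa(a')f=\tilde\kappa(b')$. So the field
$F\cap\tilde\kappa(\Frac R_c)$ contains $F^W$. It also contains all
$(\lambda,u)$ with $u\perp\gamma$. Only $1$ and $s_\gamma$ can fix these
forms, so by Galois theory this field is $F$. Then $\tilde\kappa^{-1}(y)$ is
a square root of $\Theta$ in $\Frac R_c$.

\begin{claim}
$\Theta$ is not a square in $\Frac R_c$.
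\end{claim}

\emph{Case 1: all $m^\nu(\xi)$ with $\nu\ne0$ on the ray are functions.}
Filter $R_c$ by assigning to an element of order $d$ and weight $\nu$ the
number $d+(\nu,\gamma)/|\gamma|^2$. The associated graded ring is
$k[T^*X_0]$. By (\ref{Omega.nu}) the symbol of $\Theta$ is
\begin{equation*}
y^2+2|\gamma|^2\sum_\alpha m^\gamma(e_{-\alpha})\,p_\alpha,
\end{equation*}
where the symbols $p_\alpha$ of the $m(e_\alpha)$ are part of a system of
fibre coordinates. This polynomial has degree one in some $p_\alpha$, so it
is not a square.

\emph{Case 2: some such $m^\nu(\xi)$ has order one.}
Suppose that $\Theta$ is a square. Passing to principal symbols, we may assume
that the twist is trivial and $c=0$. Then $\Theta$ is a quadratic form on the
fibres of $T^*X_0$, and its square root is a $P$-invariant vector field. By
(\ref{Omega.nu}), $\Theta=y^2$ on covectors conormal to the $\Ru P$-orbits.
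So $\Theta=(y+\ell)^2$, where $\ell$ belongs to the Lie algebra
$\vv\simeq(\Ru\p\otimes k[Z])^L$ of $P$-invariant fields tangent to these
orbits. The weights of $\vv$ are negatives of roots of $\Ru\p$, so there are
finitely many of them.

Run the recursion of Proposition~\ref{birkhoff} for $\tilde m(\Omega)$. If
$\ell'$ is the lowest term of $\ell$, then the term to be removed is
$2y\ell'/|\gamma|^2$. By (\ref{bracket}), the corresponding $\tilde h_i$ is a
constant multiple of $\ell'$. Its exponential preserves $y+\vv$. By
induction, $\tilde\kappa(y)-y$ lies in $\vv$ and is a finite sum.

On the other hand, modulo $\hbar$,
\begin{equation*}
\hbar^{-1}\bigl(m_1(\Omega)-m(\Omega)\bigr)
=2\sum_i(\xi_i\sigma/\sigma)\,m(\xi^i)=2(\lambda,\mu).
\end{equation*}
The last equality holds because both sides are $\Ru P$-invariant fields that
agree along $Z$. So (\ref{tau}) gives
\begin{equation*}
\{q_0,\tilde\tau_1\}=
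\frac{2(\gamma,\mu)}{|\gamma|^2}\,\tilde\tau_1\bigl(\tilde\kappa(y)-y\bigr).
\end{equation*}
Here $(\gamma,\mu)\ne0$, and $\tilde\tau_1$ is a finite sum by
Proposition~\ref{finite}. Comparing the terms of highest degree forces
$\tilde\kappa(y)=y$. Hence $\Theta=y^2$, that is, $\tilde m(\Omega)=q_0$. But
then all $\tilde m(\xi)$ have zero bracket with $q_0$, so they have weight
zero. This contradicts the assumption of Case~2.
\end{proof}

\begin{example}
Let $X=G/\Ru B^-$, twisted by a character $\psi$ of $\Ru{\mathfrak b}^-$.
Then $Z\simeq T$, and $m(e_{-\alpha})$ takes the scalar value
$\psi(t^{-1}e_{-\alpha})$ at $t\in Z$. So $W$ is generated by the simple
reflections $s_\alpha$ with $\psi(e_{-\alpha})\ne0$, whereas $W_X$ is trivial.
For nondegenerate $\psi$ we get the full Weyl group; compare \cite{GiKa}.
\end{example}

\section{Horospheres and the quantized covering}\label{horo}

\subsection{}\label{family}

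Call a parabolic $\bar P$ with Levi subgroup $L$ \emph{admissible} if
\begin{equation*}
\bar P\cap M=P^-\cap M\qquad\text{and}\qquad
\Ru{\bar\p}z=\n_0z\quad\forall z\in Z,
\end{equation*}
where $N_0=\Ru P\cap\Ru{\bar P}$. Then $\Ru{\bar P}z=N_0z$. This is a
horosphere, because $[L,L]$ fixes $z$. The variety $Y=G\itimes{\bar P}Z$ has
dimension $\dim X$ and parametrizes the horospheres $g\Ru{\bar P}z$. It
carries the twist defined in \ref{models}. Let $\delta$ be the sum of the
roots of $\n_0$.

Admissible subgroups always exist. We use attracting sets, as Zhgoon does in
\cite[\S5]{Zh} following an idea of Knop. Let $-\epsilon$ be the sum of the
roots of $\m\cap\Ru\p$. It is central in $\lv$ and lies in $\lv_0$. Let the
roots of $\Ru{\bar\p}$ be all $\alpha$ with $(\alpha,\epsilon)>0$, together
with the roots of $\Ru\p$ orthogonal to $\epsilon$. The first condition is
clear. The second holds because the vectors of positive $\epsilon$-weight in
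$T_zX=\Ru\p z\oplus T_zZ$ lie in $\n_0z$.

For quasiaffine $X$ one has $M=L$ \cite[3.1]{inv.mot}, so this gives
$\bar P=P$ and Vinberg's family. If $Q=BM$ is a subgroup, then
$\bar P=\Ru Q(M\cap P^-)$ is admissible too, and gives Timashev's family.
Indeed, for roots $\alpha,\beta$ of $\m\cap\Ru\p$ the terms $t_\alpha$ and
$f_{\alpha\beta}$ in (\ref{along}) vanish, since their weights would be
nonzero and orthogonal to~$\Xi$.

To pass from $X_\infty$ to $Y$ we need an auxiliary fact. It is a birational
counterpart of the Fourier transforms of Gelfand--Graev and
Braverman--Kazhdan \cite{BK}.

\begin{lemma}\label{change}
There are $G$-equivariant isomorphisms
$\iota:K_c(X_\infty)\to K_c(Y,\LL_\delta)$, $c\in k$, which are identical on
$F$ and preserve brackets and moment maps.
\end{lemma}

\begin{proof}
The factor $\D(C)$ plays no role, so let $C$ be a point. Put $P_1=P^-$ and
$P_2=\bar P$. Let $Y_i=G\itimes{P_i}Z$, with big cell $N_i\times Z$ and
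algebra $R_i=\D(N_i)\otimes R_Z$. We work over $k[\hbar]$ at first.

Take exponential coordinates $x_\alpha$ on $N_i$. Let $\F_1$ be the quotient
of $R_1S^{-1}$ by the left ideal generated by the $\partial_\alpha$ for the
roots of $\n_0$ and by the $x_\alpha$ for the other roots of $\n_1$. Let
$\F_2$ be the quotient of $R_2S^{-1}$ by the left ideal generated by all
$x_\alpha$. Denote the class of $1$ by $\e$. Both modules are free over
$R_ZS^{-1}$ on the right. Their monomial bases have the same $T$-weights as
the monomials in the symmetric algebra of $\n_2$.

\begin{claim}
Let $\g$ act on $\F_1$ and $\F_2$ by the moment maps of $\LL_\eta$ and
$\LL_{\eta+\delta}$. Then there is a $\g$-isomorphism $j_\eta:\F_1\to\F_2$ of
right modules with $j_\eta\e=\e$.
\end{claim}

In both modules the nilradical $\n_2^-$ of $\p_2$ kills $\e$, since no
monomial has a suitable $T$-weight. The algebra $\lv$ acts on $\e$ by
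$m_Z+\hbar\zeta$. In $\F_1$ the character $\zeta$ is $\eta$ plus the sum of
the roots of $\n_1\cap\n_2$. In $\F_2$ it is $\eta+\delta$ plus the sum of the
roots of $\n_2$. These characters are equal. So the same induced module
$U_\hbar\n_2\otimes R_ZS^{-1}$ maps to $\F_1$ and to $\F_2$. The second map is
bijective, since $\n_2$ acts on $N_2$ by translations.

In each $T$-weight the first map is given by a square matrix over $\Lambda$.
An entry has total degree in $(\lambda,\hbar)$ at most the order of the source
monomial minus the order of the target monomial. Its part of that degree, at
$\hbar=0$, is the corresponding entry for $\hbar=0$, $\chi=0$. So the
determinant belongs to $S$ provided that it is nonzero in this classical case.

In that case $\F_1$ is the localized coordinate ring of
\begin{equation*}
\N=(\text{conormal bundle of }N_0\subset N_1)\times T^*Z\subset T^*Y_1,
\end{equation*}
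and our map is the pullback along the moment map. Over
$(z,\lambda)\in T^*Z$, the moment map on $\N$ is the adjoint action
\begin{equation*}
N_0\times(\lambda+\n_1^-\cap\n_2^-)\longrightarrow\lambda+\n_2^-,
\end{equation*}
where $\n_1^-$ is the nilradical of $\p_1$. Since $\n_0\cap\m=0$, its
differential at $(1,\lambda)$ is bijective for general $\lambda$. So the
pullback is injective, and the claim follows.

\smallskip
Let $\HH_i(\eta,\eta')\subset R_iS^{-1}$ be the space of global sections of
$\LL_\eta\otimes\D\otimes\LL_{\eta'}^{-1}$ on $Y_i$, localized at $S$. For
$i=2$, push this sheaf forward to $G/P_2$ and regard it as a right
$\OO$-module. Its localized fibre at the base point is $\F_2$. By
(\ref{action}), the map $D\mapsto j_\eta(D\e)$ from $\HH_1(\eta,\eta')$ to the
fibre for $(\eta+\delta,\eta'+\delta)$ is $P_2$-equivariant. Frobenius
reciprocity gives a unique $G$-map
\begin{equation}\label{iota}
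\iota_{\eta,\eta'}:\HH_1(\eta,\eta')\to\HH_2(\eta+\delta,\eta'+\delta),
\qquad\iota_{\eta,\eta'}(D)\e=j_\eta(D\e).
\end{equation}
Since $\e$ generates the modules, (\ref{action}) implies
$\iota_{\eta,\eta'}(D)j_{\eta'}=j_\eta D$. By uniqueness, these maps respect
products, weights, $\Lambda$ and moment maps.

They are injective at every value $\hbar=c$. Indeed, $G\N$ is dense in
$T^*Y_1$: for general $\lambda$, the translates of $\lambda+\m\cap\n_1^-$ by
the unipotent radical of $P_1$ are dense in $\lambda+\n_1^-$. So a nonzero
section $D$ has a translate $gD$ whose principal symbol does not vanish on
$\N$, and then $(gD)\e\ne0$.

Interchanging $P_1$ and $P_2$ replaces $\delta$ by $-\delta$ and gives
injections in the opposite direction. At $\hbar=c$, the part of $\HH_i$ of a
given weight and $G$-isotype is finite-dimensional over $F$, because only
finitely many monomials have a given $T$-weight. Hence the maps (\ref{iota})
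are bijective at $\hbar=c$.

The frame of $\LL_\mu$ is a global section on $Y_1$ vanishing exactly off the
big cell. So, given $\eta$, any $r\in R_1$ lies in $\HH_1(n\mu,\eta)$ for
large $n$. Put
\begin{equation*}
\iota(r)=\iota_{n\mu,0}(1)^{-1}\iota_{n\mu,0}(r).
\end{equation*}
This is independent of $n$, as one sees by multiplying by
$1\in\HH_1(n'\mu,n\mu)$. It is multiplicative, because for $n'\gg n\gg0$
\begin{equation*}
\iota_{n'\mu,0}(rr')=\iota_{n'\mu,n\mu}(r)\,\iota_{n\mu,0}(r'),\qquad
\iota_{n'\mu,0}(r)=\iota_{n'\mu,n\mu}(r)\,\iota_{n\mu,0}(1).
\end{equation*}
The definition makes sense over $k[\hbar]$ and at each $c$. So we get
embeddings of skew fields that preserve brackets.

For nonzero $D,D'\in\HH_1(\eta,0)$, multiplication by
$1\in\HH_1(n\mu,\eta)$ shows that
$\iota(D^{-1}D')=\iota_{\eta,0}(D)^{-1}\iota_{\eta,0}(D')$. Hence $\iota$ is
equivariant. It is surjective, because such quotients generate
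$K_c(Y,\LL_\delta)$ when $\eta$ runs over the ample characters for $G/P_2$.
\end{proof}

\subsection{}

We can now prove the main result, which contains Theorem~\ref{classical}.

\begin{theorem}\label{main}
Let $X$ be a smooth irreducible $G$-variety with an arbitrary twist. Let $Y$
be the variety of horospheres given by an admissible subgroup, and $W$ the
group generated by the reflections in the walls of $\V$. There are
$G$-equivariant embeddings
\begin{equation*}
\pi_c:K_c(X)\hookrightarrow K_c(Y,\LL_\delta),\qquad c\in k,
\end{equation*}
which preserve brackets and moment maps and have the following properties.
\begin{enumerate}
\item The group $W$ is finite and acts on $K_c(Y,\LL_\delta)$, preserving the
bracket and commuting with $G$. Its fixed field is the image of $\pi_c$, and
the degree of the extension is $|W|$.
\item For each $r\in\D(X_0)$ there are sections $a,b$ of
$\LL_\delta\otimes\D\otimes\LL_\delta^{-1}$ over the big cell of $Y$ such
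that, at every value $\hbar=c$, we have $a\ne0$ and $\pi_c(r)=a^{-1}b$. If $r$
is global, then $a,b$ may be taken global, with $a$ being $G$-invariant.
\item Let the twist be trivial. Then $W=W_X$, and $\pi_0$ is dual to a
rational map $T^*Y\dashrightarrow T^*X$ whose graph is birationally $SN^*I$.
The embedding $\pi_1$ preserves the order of operators and induces $\pi_0$ on
principal symbols.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\pi_c=\iota\kappa$. Part (1) follows from Theorems \ref{ext} and
\ref{chamber} and Lemma~\ref{change}. For (2), let $r\in R[n]$. Take
$a=\iota_{n\mu,0}(\tau_n)$ and $b=\iota_{n\mu,0}(\tau_n\kappa(r))$, and clear
the denominators on the left. For global $r$ use $n=0$.

Now let the twist be trivial. Grade $\D$ by giving degree one to $\hbar$ and
to vector fields. Our constructions are homogeneous for this grading, so the
assertion on symbols follows from (2).

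It remains to identify the covering, so let $c=0$. Denote by
$\varphi_1:T^*X_\infty\dashrightarrow T^*X$ and
$\varphi_2:T^*Y\dashrightarrow T^*X_\infty$ the maps dual to $\kappa$ and
$\iota$. Now $j_\eta$ is an algebra isomorphism between the localized
coordinate rings of $\N$ and $T^*Y|_Z$, independent of $\eta$. By
(\ref{iota}), $\varphi_2$ restricts to a birational map
$T^*Y|_Z\dashrightarrow\N$ over $T^*Z$.

Regard $\N\subset T^*X_0$ as a subvariety of $T^*X$ too. Its ideal $J$ is
graded by weights, and $\{J,J+k[T^*Z]\}\subseteq J$. By admissibility,
covectors in $\N$ are conormal to $\Ru{\bar P}$-orbits, so their moments lie
in $\lambda+\Ru{\bar\p}$. Hence $m(\Omega)\equiv q_0\pmod J$. By induction,
all $h_i$ in Proposition~\ref{birkhoff} lie in $JS^{-1}$. Thus $\kappa$
preserves the completion of this ideal and fixes $k[T^*Z]$ modulo it. The
denominators $\tau_n$ have lowest term $1$, so they do not vanish on $\N$.
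Therefore $\varphi_1$ restricts to a rational map $\N\dashrightarrow\N$ over
$T^*Z$.

Consequently $\varphi_1\varphi_2$ takes a general $\beta\in T^*_zY$ to a
covector $\alpha$ at a point $x=nz$, $n\in N_0$, with the same moment and the
same projection to $T_z^*Z$. The tangent space of $I$ at $(x,z)$ is spanned by
the vectors $(\xi x,\xi z)$, $\xi\in\g$, and $(nv,v)$, $v\in T_zZ$. So
$(\alpha,\beta)\in SN^*I$. By equivariance, a dense open part of the graph of
$\varphi_1\varphi_2$ lies in $SN^*I$. Both varieties are irreducible of
dimension $2\dim X$, which proves~(3).
\end{proof}

The proof also shows that, for general $z$, the moments of the conormal
vectors of $N_0z$ are dense in $\ab+\Ru{\bar\p}$. The normalizer of this space
is $\bar P$. Hence, after shrinking $C$, distinct points of $Y$ give distinct
horospheres.

Taking $G$-invariants extends the theorem of Gelfand and Kirillov \cite{GK},
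which is the case $X=G$, to all $G$-varieties and twists.

\begin{Corollary}
$K_c(X)^G\simeq\Frac\bigl(k[\ab^*]\otimes\D_c(C)\bigr)^W$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{ext}, it suffices to show that $E^G$ equals its subfield
$E'=\Frac(k[\ab^*]\otimes\D_c(C))$. An invariant has zero bracket with $q_0$,
so it has weight zero and lies in $\Frac(\D_c(\Ru P)\otimes E')$. If it is
nonzero, its principal symbol along $\Ru P$ is an invariant rational function
on $T^*(G/P^-)$ with coefficients in $E'$. By Richardson's theorem $G$ has an
open orbit on $T^*(G/P^-)$. So the symbol is killed by all partial derivatives
and lies in $E'$; in particular, the order is zero. Subtracting the symbol
leaves an invariant of negative order, which must vanish.
\end{proof}

\end{document}
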